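\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{The threshold for the shameful inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The `shameful inequality' asserts that a random colouring of a graph is at least as likely to be proper with $q+1$ colours as with $q$. It is known to hold for graphs of maximum degree $\Delta$ once $q$ exceeds a large multiple of $\Delta$, and to fail for some graphs when $q$ is small. We find where the change occurs: the threshold is $(2+o(1))\Delta/\log\Delta$. For graphs with $n$ vertices it has order $n/\log n$.
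\end{abstract}

For an $n$-vertex graph $G$ and a positive integer $q$, let $P(G,q)$ be the number of proper colourings of $G$ with colours $1,\ldots,q$. Then $\pi(G,q)=P(G,q)/q^n$ is the probability that a uniformly random colouring is proper. One would expect an extra colour to help, that is,
\begin{equation}\label{E:shame}
\pi(G,q+1)\ \ge\ \pi(G,q).
\end{equation}
A uniformly random proper $(q+1)$-colouring, if there is one, uses on average $(q+1)\big(1-P(G,q)/P(G,q+1)\big)$ colours. So \eqref{E:shame} also says that this average is at least as large for $G$ as for the edgeless graph $E_n$.

Bartels and Welsh~\cite{BW95} conjectured \eqref{E:shame} for $q=n-1$, and this became known as the shameful conjecture. After Seymour~\cite{Sey97} had come very close, Dong~\cite{Dong00} proved \eqref{E:shame} for all $q\ge n-1$. Fadnavis~\cite{Fad15} proved it for $q>36\Delta^{3/2}$, where $\Delta$ is the maximum degree, and conjectured that $q>C\Delta$ suffices for some constant $C$ (see also~\cite{NY26}). Recently Zhao, Kang and Wang~\cite{ZKW26} confirmed this, with a large $C$. The theorems of~\cite{Dong00,ZKW26} apply also to real $q$; for us $q$ is always an integer.

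Some lower bound on $q$ is needed. For instance, \eqref{E:shame} fails for $K_{m,m}$ when $q=2$ and $m\ge10$, an example credited to McDiarmid (see~\cite{Fad15}). Let $q^*(\Delta)$ be the least positive integer such that \eqref{E:shame} holds for all $q\ge q^*(\Delta)$ and all graphs of maximum degree at most $\Delta$. The results above leave open how fast $q^*(\Delta)$ grows, and in particular whether a linear bound is needed. Our main result determines it asymptotically. (Logarithms are natural.)

\begin{theorem}\label{T:main}
Let $\eps>0$. For all sufficiently large $q$ the following hold.\\
(a) Every graph with maximum degree at most $(\frac12-\eps)\,q\log q$ satisfies \eqref{E:shame}. The inequality is strict if the graph has an edge and a proper $q$-colouring.\\
(b) If $q$ is even, then \eqref{E:shame} fails for some bipartite graph with maximum degree at most $(\frac12+\eps)\,q\log q$.\\
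Hence
\[
q^*(\Delta)=(2+o(1))\,\frac{\Delta}{\log\Delta}\qquad\mbox{as }\Delta\to\infty .
\]
\end{theorem}

Thus the inequality persists well below $\Delta$, where there may be no proper colourings at all, or only ones in which no single vertex can change colour. A simpler form of the argument gives a small explicit constant in Fadnavis's conjecture, valid for every $\Delta$.

\begin{theorem}\label{T:explicit}
For each $\Delta\ge1$ we have $q^*(\Delta)\le 3\Delta$.
\end{theorem}

\noindent
From Theorem~\ref{T:main} we find that the range in Dong's theorem can be extended by a logarithmic factor, and no further.

\begin{corollary}\label{C:order}
Let $\eps>0$ and let $n$ be sufficiently large. Then \eqref{E:shame} holds for every $n$-vertex graph and every $q\ge(2+\eps)n/\log n$. It fails for some $n$-vertex graph when $q=\lfloor n/(7\log n)\rfloor$.
\end{corollary}

\noindent
There is also a consequence for random partitions. Let $\cA(G)$ be the mean number of parts in a uniformly random partition of $V(G)$ into non-empty independent sets. Hertz, M\'elot, Bonte and Devillez~\cite{HMBD23} conjectured that $E_n$ minimises $\cA(G)$, and proved this for chordal graphs and for $\Delta\le2$. We can allow degrees linear in $n$.

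\begin{corollary}\label{C:part}
Let $\eps>0$ and let $n$ be sufficiently large. If $G$ has $n$ vertices, at least one edge, and maximum degree at most $(\frac14-\eps)n$, then $\cA(G)>\cA(E_n)$.
\end{corollary}

Our approach comes from Law and McDiarmid~\cite{LM13}. In counting independent sets by size, they read the ratio of two consecutive counts as an average number of extensions, and compare this `growth rate' with that of the extremal graph. Here the growth rate is
\[
\rho_q(G)=\frac{P(G,q+1)}{P(G,q)},
\]
and \eqref{E:shame} says that $\rho_q(G)\ge\rho_q(E_n)=(1+1/q)^n$. A $q$-colouring is extended by giving the new colour to an independent set, so we are led to a weighted count of independent sets.

Theorem~\ref{T:main}\,(a) rests on two lemmas, one bounding $\rho_q(G)$ below by this weighted count and one estimating the count. Part (b) needs a lemma on bipartite graphs. For Theorem~\ref{T:explicit} we replace the second lemma by a correlation inequality.

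We use the following notation. Let $V=V(G)$, let $\Gamma(v)$ be the set of neighbours of $v$, and let $d_v=|\Gamma(v)|$. Suppose that $P(G,q)>0$, and let $c$ be a uniformly random proper $q$-colouring. Let $\Lambda_v$ be the set of colours which do not appear on $\Gamma(v)$, and let $L_v=|\Lambda_v|\ge1$. Given all the other colours, $c(v)$ is uniform on $\Lambda_v$. Put
\[
\lambda_v=\exp(-\E\log L_v),\qquad \mu_v=\log(1+\lambda_v),\qquad \theta_v=1-\E L_v/q .
\]
Then $1/q\le\lambda_v\le1$ and $\lambda_v/2\le\mu_v<1$. By the symmetry of the colours, $\theta_v=\pr(1\notin\Lambda_v)$. For $U\subseteq V$ let
\[
Z(U)=\sum_{I}\ \prod_{v\in I}\lambda_v ,
\]
where $I$ ranges over the independent subsets of $U$. For $v\in U$ we have the standard recurrence
\begin{equation}\label{E:rec}
Z(U)=Z(U-v)+\lambda_v\,Z\big((U-v)\setminus\Gamma(v)\big).
\end{equation}

\begin{lemma}\label{L:growth}
If $P(G,q)>0$ then $\rho_q(G)\ge Z(V)$.
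\end{lemma}
\begin{proof}
Given a proper $q$-colouring and an independent set $I$, recolour $I$ with colour $q+1$. The result is proper, and it determines $I$. It also determines $L_v$ for each $v\in I$, since no neighbour of $v$ has been recoloured. It therefore arises from exactly $\prod_{v\in I}L_v$ pairs. Hence
\[
\rho_q(G)\ \ge\ \sum_I\E\prod_{v\in I}\frac1{L_v}\ \ge\ \sum_I\prod_{v\in I}\lambda_v ,
\]
where the last step is Jensen's inequality.
\end{proof}

To bound $Z(V)$ we let the new colour imitate colour~$1$. This alone gives nearly enough. The rest is gained by occasionally placing the new colour on a vertex where colour $1$ is blocked, at some cost to its neighbours.

Let $X_v=\one_{\{1\in\Lambda_v\}}/L_v$, which is the probability that $c(v)=1$ given all the other colours. For $x\ge0$ put
\[
\Phi_v(x)=\inf_{t\ge0}\,\big(\mu_ve^{-t}+tx\big).
\]
Thus $\Phi_v(0)=0$, $\Phi_v(x)=x\log(e\mu_v/x)$ for $0<x\le\mu_v$, and $\Phi_v(x)=\mu_v$ for $x\ge\mu_v$.

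Now fix a set $V_1\subseteq V$ and a linear order on it. The words `earlier' and `later' refer only to vertices of $V_1$. For $v\in V_1$, let $\cF_v$ be the $\sigma$-field generated by the colours of the earlier vertices. Let $B_v$ be the event that colour $1$ appears on $\Gamma(v)$, but on no earlier neighbour of $v$.

\begin{lemma}\label{L:follow}
Let $g_v$, $v\in V_1$, be non-negative functions of $c$. Let $K_v$ be the conditional expectation, given $\cF_v$, of the sum of $g_u$ over the later neighbours $u$ of $v$. Suppose that, for each $v\in V_1$,
\begin{equation}\label{E:gv}
g_v\ \le\ \Phi_v(X_v)+\one_{B_v}\,\mu_v\,e^{-1-K_v}.
\end{equation}
Then $\log Z(U)\ge\sum_{v\in U}\E g_v$ for each $U\subseteq V_1$.
\end{lemma}
\begin{proof}
List $V_1$ in order as $v_1,\ldots,v_m$. For $1\le i\le m+1$ let $\cF_i$ be generated by $c(v_1),\ldots,c(v_{i-1})$, and write $g(U)=\sum_{u\in U}g_u$. We show by backward induction on $i$ that
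\begin{equation}\label{E:ind}
\log Z(U)\ \ge\ \E[g(U)\mid\cF_i]\qquad\mbox{for each }U\subseteq\{v_i,\ldots,v_m\}.
\end{equation}
The case $i=1$ is the lemma, and the case $i=m+1$ is trivial. Let $i\le m$ and $v=v_i$. If $v\notin U$ then \eqref{E:ind} follows by averaging the statement for $i+1$. So suppose that $v\in U$, and put
\[
U'=U-v,\qquad U''=U'\setminus\Gamma(v),\qquad t=\log\frac{Z(U')}{Z(U'')}\ge0,
\]
\[
D=\log Z(U')-\E[g(U')\mid\cF_i].
\]
By \eqref{E:rec} and the concavity of the logarithm,
\[
\log Z(U)=\log Z(U')+\log(1+\lambda_ve^{-t})\ \ge\ \log Z(U')+\mu_ve^{-t}.
\]
It is therefore enough to show that
\begin{equation}\label{E:step}
\E[g_v\mid\cF_i]\ \le\ D+\mu_ve^{-t}.
\end{equation}

We have two lower bounds on $D$. If $c(v)=1$, then for each later neighbour $u$ of $v$ we have $X_u=0$ and $B_u$ fails, so that $g_u=0$. In this case $g(U')=g(U'')$. The induction hypothesis for $U'$ and $U''$ thus gives
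\[
\E[g(U')\mid\cF_{i+1}]\ \le\ \log Z(U')-t\,\one_{\{c(v)=1\}},
\]
and hence $D\ge t\,\pr(c(v)=1\mid\cF_i)=t\,\E[X_v\mid\cF_i]$. Also
\[
\E[g(U')\mid\cF_i]\ \le\ \E[g(U'')\mid\cF_i]+K_v\ \le\ \log Z(U'')+K_v,
\]
and hence $D\ge t-K_v$.

Note that $X_v=0$ on $B_v$, so at most one term on the right of \eqref{E:gv} is non-zero. In particular $g_v\le\mu_v<1$. On the event $t>K_v+1$ we have $D>1$, and \eqref{E:step} holds. On the event $t\le K_v+1$, each of the two terms is at most $\mu_ve^{-t}+tX_v$, and so $g_v$ is too. Both events lie in $\cF_i$, so on the second of them \eqref{E:step} follows from the first bound on $D$.
\end{proof}

We turn to the graphs which violate \eqref{E:shame}. A bipartite graph can be coloured by splitting the palette between its sides, and an odd palette cannot be split evenly. This loses about $q^{-2}$ per pair of vertices. To see the loss we must count, to that precision, the colourings in which a few vertices use a colour from the wrong side. This picture of colourings of bipartite expanders is familiar from Jenssen, Keevash and Perkins~\cite{JKP20}, and first moment bounds like the one below from Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{GSV15}. We write $H$ for entropy.

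\begin{lemma}\label{L:bip}
Fix $0<\eps<1/10$. Let $q=2k$, $\Delta=\lfloor(\frac12+\eps)q\log q\rfloor$ and $z=e^{-\Delta/k}$. Let $\mathcal B_N$ be the set of bipartite graphs with $N$ vertices on each side and maximum degree at most $\Delta$. As $q\to\infty$ the following hold, with error terms independent of $N$ and $G$.\\
(a) Every $G\in\mathcal B_N$ satisfies $\frac1N\log P(G,q)\ge2\log k+2z-o(q^{-2})$.\\
(b) If $N$ is large enough in terms of $q$, then some $G\in\mathcal B_N$ satisfies $\frac1N\log P(G,q+1)\le\log\big(k(k+1)\big)+2z+o(q^{-2})$.
\end{lemma}
\begin{proof}
Write $\ell=\log q$, and note that $z=O(q^{-1-2\eps})$. In particular $\Delta z=o(1)$, and both $z^2$ and $z\ell/q$ are $o(q^{-2})$.

(a) Let $\alpha$ be the distribution which gives probability $(1-z)/k$ to each of the colours $1,\ldots,k$, probability $z/(k-1)$ to each of $k+1,\ldots,q-1$, and probability $0$ to colour $q$. Then
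\[
H(\alpha)=\log k+\Delta z/k+z+o(q^{-2}).
\]
Colour one side of $G$ independently according to $\alpha$. Then give each vertex on the other side a uniformly random available colour, independently; colour $q$ is always available. The entropy of this proper colouring is at most $\log P(G,q)$. Hence
\[
\tfrac1N\log P(G,q)\ \ge\ H(\alpha)+\E\log L,
\]
where $L$ is the number of colours missed by $\Delta$ independent samples from $\alpha$.

Write $L=k+D_1-D_2$, where $D_1$ counts the colours in $\{1,\ldots,k\}$ which are missed and $D_2$ counts the other colours which are hit. We have
\[
\E D_1=k\Big(1-\frac{1-z}k\Big)^{\Delta}=kz\,\big(1+O(\ell/q)\big).
\]
The events that two given colours are missed are negatively correlated, so $\E D_1^2\le\E D_1+(\E D_1)^2=o(1)$. The variable $D_2$ is at most a binomial variable with parameters $\Delta$ and $z$. Thus $\E D_2\le\Delta z$, $\E D_2^2=o(1)$ and $\pr(D_2>k/2)\le(\Delta z)^{k/2}$. Since $\log(1+y)\ge y-y^2$ for $y\ge-\frac12$, and since $L\ge1$,
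\begin{align*}
\E\log(L/k)&\ \ge\ \frac{\E D_1-\E D_2}{k}-\frac{\E D_1^2+\E D_2^2}{k^2}-(\Delta z)^{k/2}\log k\\
&\ \ge\ z-\Delta z/k-o(q^{-2}).
\end{align*}
Adding the estimate for $H(\alpha)$ gives (a).

(b) Put $Q=q+1$. Let $G$ be the union of $\Delta$ independent uniformly random perfect matchings between the two sides. Consider a $Q$-colouring whose colour frequencies on the two sides are $\alpha=(\alpha_j)$ and $\beta=(\beta_j)$. There are at most $(N+1)^{2Q}$ pairs $(\alpha,\beta)$, and at most $e^{NH(\alpha)+NH(\beta)}$ colourings for each.

In one matching, the colours of the partners of the vertices on the first side are distributed as $N$ independent samples from $\beta$, conditioned to have frequencies $\beta$. The conditioning event has probability at least $(N+1)^{-Q}$, as $\beta$ is the most likely frequency vector (see~\cite[Section 11.1]{CT06}). So the matching has no monochromatic edge with probability at most
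\[
(N+1)^Q\prod_j(1-\beta_j)^{N\alpha_j}\ \le\ (N+1)^Q\exp\Big(-N\sum_j\alpha_j\beta_j\Big).
\]
It follows that $\E P(G,Q)\le(N+1)^{Q(\Delta+2)}\exp(N\max\Psi)$, where
\[
\Psi=\Psi(\alpha,\beta)=H(\alpha)+H(\beta)-\Delta\sum_j\alpha_j\beta_j .
\]
It thus suffices to show that, for all probability vectors $\alpha$ and $\beta$,
\begin{equation}\label{E:Psi}
\Psi\ \le\ \log\big(k(k+1)\big)+2z+o(q^{-2}).
\end{equation}

Let $S=\{j:\alpha_j\ge\beta_j\}$. Let $r$ be the integer closest to $|S|$ subject to $|r-Q/2|\le\eps Q/4$, and let $r'=Q-r$. Then $\frac12\le r/r'\le2$, and both $\Delta/r$ and $\Delta/r'$ lie between $(1+\eps)\ell$ and $2\ell$. We have $\Psi=\log(rr')-2+\sum_jT_j$, where
\[
T_j=\alpha_j\log\frac{e}{r\alpha_j}+\beta_j\log\frac{e}{r'\beta_j}-\Delta\alpha_j\beta_j .
\]

\noindent
{\bf Claim:} For each $j\in S$ we have $T_j\le 1/r+e^{-\Delta/r}/r'+o(q^{-3})$. For each $j\notin S$ the same holds with $r$ and $r'$ exchanged.
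\medskip

Assume the claim for the moment. By the choice of $r$,
\[
\frac{|S|}{r}+\frac{Q-|S|}{r'}=2+(|S|-r)\Big(\frac1r-\frac1{r'}\Big)\le2 .
\]
Put $m=|r-Q/2|$, and note that $m\ge\frac12$ because $Q$ is odd. Then
\[
\Psi\ \le\ 2\log\frac Q2-\frac{4m^2}{Q^2}+F+o(q^{-2}),\qquad
F=\frac{|S|}{r'}e^{-\Delta/r}+\frac{Q-|S|}{r}e^{-\Delta/r'},
\]
while $\log(k(k+1))=2\log(Q/2)-Q^{-2}+o(q^{-2})$. Always $F=O(q^{-1-\eps})$, which gives \eqref{E:Psi} if $m\ge\sqrt q$. If $m<\sqrt q$ then $r=|S|$, and $r$ and $r'$ are both $k(1+O(m/q))$. So
\[
F=2z\big(1+O(m\ell/q)\big)=2z+o(m/q^2),
\]
and \eqref{E:Psi} follows from $m\ge\frac12$.

To prove the claim, by symmetry we may assume that $\alpha_j\ge\beta_j$. Put $y=r\alpha_j$ and $\omega=\Delta/r$. Suppose first that $y\le1/10$. The function $x\log(e/(r'x))$ is increasing on $[0,1/r']$, so
\[
T_j\ \le\ \frac yr\log\frac{2e^2}{y^2}\ \le\ \frac1r .
\]
For larger $y$, maximising over $\beta_j$ gives
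\[
T_j\ \le\ \frac{y\log(e/y)}{r}+\frac{e^{-\omega y}}{r'} .
\]
This proves the claim when $y\ge1$. Otherwise put $u=1-y$, and use $y\log(e/y)\le1-u^2/2$. If $y>1/10$ and $u\ge1/\omega$, then $e^{-\omega y}/r'\le u^2/(2r)$ because $\omega$ is large, and so $T_j\le1/r$. Finally, if $0\le u\le1/\omega$ then $e^{\omega u}\le1+2\omega u$, and so
\[
T_j-\frac1r-\frac{e^{-\omega}}{r'}\ \le\ \frac{2\omega e^{-\omega}u}{r'}-\frac{u^2}{2r}\ \le\ \frac{2r\omega^2e^{-2\omega}}{(r')^2}\ =\ o(q^{-3}).
\]
This proves the claim, and with it the lemma.
\end{proof}

These three lemmas are all that we need for the main theorem.

\begin{proof}[Proof of Theorem~\ref{T:main}]
(a) It is enough to treat graphs with all degrees at most
\[
\Delta:=\big(\tfrac12-2\eps\big)q\ell,\qquad\mbox{where }\ell=\log q\mbox{ and }0<\eps<1/10 .
\]
Throughout, $q$ is large in terms of $\eps$ only. We may assume that $P(G,q)>0$. Isolated vertices do not affect $\pi$, so we may also assume that there are none; then $1/q\le\theta_v\le d_v/q$ for each $v$. Let $\tau=\log(1+1/q)$. We shall construct weights $w_v$ with
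\begin{equation}\label{E:goal}
\log Z(V)\ \ge\ \sum_vw_v\ >\ n\tau ,
\end{equation}
and then Lemma~\ref{L:growth} gives the result.

Let $V_1$ be the set of vertices with $\lambda_v<2q^{-1/2}$. For $v\in V_1$ put $b_v=q\,\E\Phi_v(X_v)$. Given $L_v$, colour $1$ lies in $\Lambda_v$ with probability $L_v/q$. Hence
\begin{equation}\label{E:bv}
b_v=\E\,\psi(\mu_vL_v),\qquad\mbox{where }\ \psi(y)=\begin{cases}y&\mbox{if }0\le y\le1,\\ 1+\log y&\mbox{if }y\ge1.\end{cases}
\end{equation}
Let $f_v=\Phi_v(X_v)/\max(1,b_v)$, so that $\E f_v=\min(1,b_v)/q$. Let $s_v=\mu_vq^{-1+\eps}$, so that $s_v\le2q^{-3/2+\eps}$.

Fix a linear order on $V_1$. Define
\[
M_v=\E\Big[\sum_{u\in\Gamma(v)\cap V_1}f_u\ \Big|\ \cF_v\Big],\qquad C_v=B_v\cap\{M_v\le(1-2\eps)\ell\},
\]
and let $g_v=f_v+s_v\one_{C_v}$. In the notation of Lemma~\ref{L:follow} we have $K_v\le M_v+2\Delta q^{-3/2+\eps}\le M_v+1$. So on $C_v$ we have $\mu_ve^{-1-K_v}\ge\mu_ve^{-2}q^{-1+2\eps}\ge s_v$, and \eqref{E:gv} holds. Let $w_v$ be the average of $\E g_v$ over all linear orders on $V_1$. Then $0\le w_v\le(1+\eps)/q$, and Lemma~\ref{L:follow} shows that
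\begin{equation}\label{E:hered}
\log Z(U)\ \ge\ w(U):=\sum_{v\in U}w_v
\end{equation}
for each $U\subseteq V_1$.

For $v\notin V_1$ put $w_v=(1+\eps)/q$. Then \eqref{E:hered} holds for every $U\subseteq V$, by induction on $|U\setminus V_1|$. Indeed, if $v\in U\setminus V_1$ then $w(\Gamma(v))\le(1+\eps)\Delta/q\le\ell/2$, and \eqref{E:rec} gives
\[
Z(U)\ \ge\ e^{w(U-v)}\big(1+\lambda_ve^{-\ell/2}\big)\ \ge\ e^{w(U-v)}(1+2/q)\ \ge\ e^{w(U)} .
\]
This proves the first inequality in \eqref{E:goal}. For the second, we show that no weight is much below $\tau$, that certain `good' vertices have a surplus, and that this surplus covers all the deficits.
\smallskip

Let $v\in V_1$. We have $\psi(y)\ge1+\log y$ and $\mu_v\ge\lambda_v/(1+\lambda_v/2)$. So \eqref{E:bv} gives $b_v\ge1+\log(\mu_v/\lambda_v)\ge1-\lambda_v/2$, and therefore
\[
\tau-\E f_v\ \le\ \frac1{2q}\Big(\lambda_v-\frac1q\Big)+\frac1{3q^3}.
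\]
By convexity, $\log(q/y)\le\ell\,(q-y)/(q-1)$ for $1\le y\le q$. Thus
\[
\lambda_v-\frac1q\ \le\ \lambda_v\log(q\lambda_v)\ =\ \lambda_v\,\E\log\frac q{L_v}\ \le\ \frac{q}{q-1}\,\lambda_v\theta_v\ell .
\]
Since also $\lambda_v\theta_v\ge q^{-2}$, we obtain
\begin{equation}\label{E:deficit}
\tau-\E f_v\ \le\ \lambda_v\theta_v\ell/q .
\end{equation}

Call $v\in V_1$ \emph{good} if $\theta_v\ge(1-\eps)d_v/(2\Delta)$, and let $v$ be good. For every order we have $\E M_v\le d_v/q$, so by Markov's inequality
\[
\pr\big(M_v>(1-2\eps)\ell\big)\ \le\ \frac{1-4\eps}{1-2\eps}\cdot\frac{d_v}{2\Delta}\ \le\ (1-2\eps)\frac{d_v}{2\Delta}\ \le\ (1-\eps)\theta_v .
\]
If $v$ has $m_v$ earlier neighbours then $\pr(B_v)\ge\theta_v-m_v/q$, and so $\pr(C_v)\ge\eps\theta_v-m_v/q$. In a uniformly random order, $m_v$ is uniform on $\{0,\ldots,|\Gamma(v)\cap V_1|\}$. Hence the proportion of orders with $m_v\le\eps q\theta_v/2$ is at least
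\[
\frac{\eps q\theta_v}{4d_v}\ \ge\ \frac{\eps(1-\eps)q}{8\Delta}\ \ge\ \frac{\eps}{4\ell}.
\]
So the average of $\pr(C_v)$ over all orders is at least $\eps^2\theta_v/(8\ell)$. With \eqref{E:deficit} and $\mu_v\ge\lambda_v/2$, this shows that
\begin{equation}\label{E:surplus}
w_v-\tau\ \ge\ \frac{\lambda_v\theta_v}{q}\Big(\frac{\eps^2q^{\eps}}{16\ell}-\ell\Big)\ \ge\ \lambda_v\theta_v\,q^{-1+\eps/2}\qquad\mbox{for each good }v .
\end{equation}
Let $R=\{u\in V:\theta_u\ge\frac12\}$. Each $u\in R$ is either good or outside $V_1$, and in both cases
\begin{equation}\label{E:rich}
w_u-\tau\ \ge\ \tfrac12\,q^{-2+\eps/2}.
\end{equation}

Now let $W=\{v:w_v\le\tau\}$. If $W$ is empty then \eqref{E:goal} holds, so suppose that it is not, and let $v\in W$. Then $v$ is in $V_1$ and is not good, so $\theta_v<(1-\eps)/2$. Also $b_v<1$, because $\tau<1/q$. Markov's inequality applied to $q-L_v$ gives $\pr(L_v>q/4)>1/3$. Thus by \eqref{E:bv} we have $1>b_v\ge\frac13\psi(\lambda_vq/8)$, and so $\lambda_v<8e^2/q<60/q$. Since $\theta_v<d_v/(2\Delta)$, it follows from \eqref{E:deficit} that
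\begin{equation}\label{E:poor}
\tau-w_v\ \le\ \frac{30\,\ell\,d_v}{\Delta q^2}.
\end{equation}

We show next that at least half the neighbours of $v$ lie in $R$. Let $u\in\Gamma(v)$, and let $\Lambda'\supseteq\Lambda_v$ be the set of colours not appearing on $\Gamma(v)-u$. Condition on all the colours except $c(u)$; this determines $\Lambda_u$ and $\Lambda'$. We see that the probability that no other neighbour of $v$ has the same colour as $u$ is
\[
\E\,\frac{|\Lambda_u\cap\Lambda'|}{L_u}\ \ge\ \E\,\frac{L_u+L_v-q}{q}\ =\ 1-\theta_u-\theta_v .
\]
If $u\notin R$ this is at least $\eps/2$. The expected number of colours on $\Gamma(v)$ is $q\theta_v$, and so
\[
|\Gamma(v)\setminus R|\ \le\ \frac{2q\theta_v}{\eps}\ \le\ \frac{q\,d_v}{\eps\Delta}\ \le\ \frac{d_v}2 .
\]
Thus $R$ is non-empty, and $\sum_{v\in W}d_v\le2\Delta|R|$. By \eqref{E:rich} and \eqref{E:poor},
\[
\sum_v(w_v-\tau)\ \ge\ |R|\,\Big(\tfrac12\,q^{-2+\eps/2}-60\,\ell\,q^{-2}\Big)\ >\ 0 .
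\]
This completes the proof of \eqref{E:goal}, and of part (a).
\smallskip

(b) We may assume that $\eps<1/10$. The graph $G$ from Lemma~\ref{L:bip}\,(b) has $2N$ vertices, and by the two parts of that lemma
\[
\rho_q(G)^{1/N}\ \le\ 1+\frac2q+o(q^{-2})\ <\ \Big(1+\frac1q\Big)^2 .
\]
So $G$ violates \eqref{E:shame}.

Finally, if $q\sim a\Delta/\log\Delta$ for a constant $a>0$ then $q\log q\sim a\Delta$. As $q\log q$ is increasing, the formula for $q^*(\Delta)$ follows from (a) and (b).
\end{proof}

For Theorem~\ref{T:explicit} a cruder bound on the weighted count of independent sets is enough. It comes from Harris's inequality~\cite{Har60}, which states that decreasing events in a product space are positively correlated.

\begin{lemma}\label{L:harris}
If $0\le p_v<1$ and $p_v/(1-p_v)\le\lambda_v$ for each $v$, then
\[
Z(V)\ \ge\ \prod_v\frac{(1-p_v^2)^{d_v/2}}{1-p_v}.
\]
\end{lemma}
\begin{proof}
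Pick each vertex $v$ independently with probability $p_v$. The probability that the set picked is independent is at most $Z(V)\prod_v(1-p_v)$. By Harris's inequality it is at least the product of $1-p_up_v$ over the edges $uv$. Now use $(1-p_up_v)^2\ge(1-p_u^2)(1-p_v^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:explicit}]
Let $G$ have maximum degree at most $\Delta$, and let $q\ge3\Delta$. Again we may assume that there are no isolated vertices. Let $v$ have neighbours $u_1,\ldots,u_d$. Given all the other colours, $u_i$ has at least $q-\Delta\ge2d$ colours available. So it repeats the colour of one of $u_1,\ldots,u_{i-1}$ with probability at most $(i-1)/(2d)$. Hence $\E L_v\le q-y$, where $y=3d/4\le q/4$, and so $\lambda_v\ge1/(q-y)$ by Jensen's inequality.

We may thus take $p_v=p=1/(q+1-y)$ in Lemma~\ref{L:harris}. Since $p/(1-p^2)\le1/(q-y)\le4/(3q)$, we have
\[
(1-p^2)^{d/2}\ \ge\ 1-\frac{dp^2}{2(1-p^2)}\ \ge\ 1-\frac{2dp}{3q}\ \ge\ 1-\frac{yp}{q}\ =\ (1-p)\Big(1+\frac1q\Big).
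\]
So $Z(V)\ge(1+1/q)^n$, and Lemma~\ref{L:growth} gives \eqref{E:shame}.
\end{proof}

Only the two corollaries are left.

\begin{proof}[Proof of Corollary~\ref{C:order}]
The first statement follows from Theorem~\ref{T:main} with $\Delta=n$. For the second, let $m=\lfloor n/q\rfloor\ge7\log n-1$, and let $G$ be the complete $q$-partite graph with parts of size $m$. Then
\[
P(G,q)=q!\qquad\mbox{and}\qquad P(G,q+1)=(q+1)!\,\big(1+q(2^{m-1}-1)\big),
\]
so $\rho_q(G)\le q^22^m$. For large $n$ this is less than $(1+1/q)^{qm}=(e-o(1))^m$, because $7\log(e/2)>2$. Now add $n-qm$ isolated vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:part}]
As in~\cite{LM13}, we pass from growth rates to a comparison of random variables. Let $Y_G$ take each value $q\ge1$ with probability proportional to $P(G,q)/q!$. If $G$ has $S_j$ partitions into $j$ independent sets, then $P(G,q)/q!=\sum_{j\le q}S_j/(q-j)!$. So $Y_G$ is distributed as the number of parts plus an independent Poisson variable with mean $1$, and $\E Y_G=\cA(G)+1$.

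Let $Y=Y_{E_n}$ and $y=\E Y$. It is classical that $y\sim n/\log n$ (see~\cite{Harp67}). Assume that $\eps<1/4$, and put $q_0=q^*(\lfloor(\frac14-\eps)n\rfloor)$ and $q_1=\lfloor y\rfloor$. By Theorem~\ref{T:main} we have $q_1\ge2q_0$ for large $n$.

Write $\pi(q)=\pi(G,q)$, which is non-decreasing for $q\ge q_0$. Reducing colours modulo $q$ shows that $\pi(jq)\ge\pi(q)$ for each positive integer $j$, and each $q<q_0$ has a multiple in $[q_0,2q_0]$. Thus $\pi(q)\le\pi(q_1)$ for all $q\le q_1$, and $\pi(q)\ge\pi(q_1)$ for all $q>q_1$. The latter inequality is strict for large $q$, since $G$ has an edge and $\pi(q)\to1$. The law of $Y_G$ is that of $Y$ reweighted by $\pi$, and so
\[
\E Y_G-y\ =\ \frac{\E\big[(Y-y)(\pi(Y)-\pi(q_1))\big]}{\E\,\pi(Y)}\ >\ 0 .\qedhere
\]
\end{proof}

We remark that Theorem~\ref{T:main}\,(a) cannot be extended to real $q$: for $\Delta\ge2$ and $\Delta-2<q<\Delta-1$, the chromatic polynomial of $K_{\Delta+1}$ is positive at $q$ and negative at $q+1$. We have not determined the best constant in Theorem~\ref{T:main}\,(a) when $q$ is restricted to be odd, nor the best constant in Corollary~\ref{C:order}. The conjecture of~\cite{HMBD23} is not settled here for graphs of larger maximum degree.

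\end{document}
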